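\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Ou}{\mathcal O}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Di}{\mathcal D}
\newcommand{\An}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Well-posedness for the time-dependent Thomas--Fermi equations with Coulomb singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question about Bloch's hydrodynamic model of atoms and molecules is whether it can be solved in the presence of point nuclei. At a nucleus the density and the sound speed are infinite, so the theory of symmetric hyperbolic systems does not apply. Using energy spaces adapted to this singularity, we prove local in time well-posedness without smallness or symmetry assumptions, for any number of nuclei, which may be clamped or move by Newton's law. The electron fluid sticks to each nucleus. Its velocity has a cusp there with the universal H\"older exponent $(\sqrt{33}-3)/4$, and it can cease to be Lipschitz instantly.
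\end{abstract}

\section{Introduction}

In the time-dependent Thomas--Fermi theory of Bloch \cite{Bl}, the electrons of a molecule form an irrotational charged gas in $\R^3$:
\begin{equation}\label{TF}
\begin{gathered}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_tu+\nabla\big(\tfrac12|u|^2+\rho^{2/3}-\Phi\big)=0,\qquad \curl u=0,\\
\Phi=\sum_{j=1}^K\frac{Z_j}{|x-R_j|}-\rho*\frac1{|x|}.
\end{gathered}
\end{equation}
Here $\rho\ge0$ is the electron density, $u$ is the velocity, and the pressure is $p=\frac25\rho^{5/3}$. The Thomas--Fermi constant has been scaled out. The nuclei have charges $Z_j>0$, positions $R_j(t)$ and inverse masses $\kappa_j\ge0$, and they obey Newton's law
\begin{equation}\label{Newton}
\ddot R_j=\kappa_jF_j,\qquad
F_j=Z_j\,\mathrm{p.v.}\!\int\rho\,\frac{x-R_j}{|x-R_j|^3}\,dx+\sum_{i\ne j}Z_iZ_j\frac{R_j-R_i}{|R_j-R_i|^3}.
\end{equation}
The classical model, with clamped nuclei, is the case $\kappa_j=0$, $\dot R_j(0)=0$.

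For the pressure to balance the attraction of a nucleus, one needs
\begin{equation}\label{sing}
\rho\sim\big(Z_j/|x-R_j|\big)^{3/2}\qquad\text{as }x\to R_j .
\end{equation}
The sound speed is then unbounded, acoustic rays reach the nucleus in finite time, and the integral in \eqref{Newton} is not absolutely convergent. The purpose of this article is to construct and to prove the uniqueness of solutions with the behavior \eqref{sing}.

We first recall some earlier work. The stationary theory is due to Lieb and Simon \cite{LS}. For the dynamics, Chen and Siedentop \cite{CS} showed that an atom of charge $Z$ binds at most $4Z$ electrons in time average, and Nam \cite{Nam} conjectured the bound $Z$. The existence of solutions is assumed in both statements. Siedentop's survey \cite{Si} discusses the equation and records the Coulomb case as open. To our knowledge, no well-posedness theorem for \eqref{TF} has been available, even for one clamped nucleus.

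Without point charges, \eqref{TF} is an Euler--Poisson system. Its local smooth solutions go back to Makino \cite{Mak} and Gamblin \cite{Ga}; see also \cite{BK}. These results require a bounded density. Global radial weak solutions were obtained in \cite{CHWY}, again without point charges. For Hartree--Fock and Kohn--Sham electrons, moving point nuclei are treated in \cite{CL,Ba}. In those models the Coulomb potential is a perturbation of the Laplacian, whereas in \eqref{TF} it determines the principal part. The hyperbolic problems closest to ours are gas flow with a physical vacuum \cite{JM,CSh}, where the sound speed vanishes on the singular set, and potential flow near a right-angled corner \cite{FXX}.

In the next section we rewrite the equations in the frame of a nucleus, define the energy, and state the results.

\section{Formulation and main result}

Put $c=\rho^{1/3}$. Away from the nuclei we use Makino's form of \eqref{TF},
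\begin{equation}\label{Makino}
6(\partial_tc+u\cdot\nabla c)+2c\dv u=0,\qquad \partial_tu+u\cdot\nabla u+2c\nabla c=\nabla\Phi,
\end{equation}
which is symmetric hyperbolic and allows $c$ to vanish.

Near a nucleus we drop the index $j$ and set
\[
y=x-R(t),\qquad r=|y|,\qquad s=\sqrt{r^2+\eps^2}.
\]
For the problem itself $\eps=0$; positive $\eps$ will serve for approximation. We define functions $v,\sigma,b,W$ of $(t,y)$ by
\begin{equation}\label{vars}
v=u-\dot R,\quad \rho=\Big(\frac Zs\Big)^{3/2}(1+s^{3/4}\sigma),\quad b=c^2-\frac Zs+\frac{|v|^2}2,\quad W=\Phi-\frac Zs .
\end{equation}
A numerical subscript $k$, or the subscript $k$ itself, on a function of $(t,y)$ denotes $\partial_t^k$ at fixed $y$. With
\[
Dv=s^{5/2}\dv(s^{-3/2}v)=s\dv v-\tfrac32\,\frac{y\cdot v}s ,
\]
the system \eqref{TF} becomes
\begin{equation}\label{inner0}
Dv+D(s^{3/4}\sigma v)+s^{7/4}\sigma_1=0,\qquad v_1+\nabla b=\nabla W-\ddot R .
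\end{equation}

Let $B_\eta=\{r<\eta\}$ and $\Omega_\eta=\{x:|x-R_j(t)|>\eta\text{ for all }j\}$. Fix $\delta\le1$ such that the nuclei are at least $8\delta$ apart, and let $0\le\eps\le\delta$. We use the scale invariant norms
\[
\|\phi\|_m=\sum_{l\le m}\|s^{l-3/2}\nabla^l\phi\|_{L^2(B_{2\delta})},
\]
and the following combinations of them:
\[
\la\phi\ra=\|\phi\|_2+\|\phi_1\|_1,\quad
[\phi]=\|\phi\|_2+\|\phi_1\|_2+\|\phi_2\|_1,\quad
[\phi]'=\|\phi\|_1+\|\phi_1\|_1+\|\phi_2\|_0 .
\]
The inner energy, its lower order part, and the outer energy are
\begin{gather*}
\I=\sum_j\big([v]+[\sigma]+\|s^{3/4}v_3\|_0+\|s\sigma_3\|_0\big),\qquad
\Lo=\sum_j\big(\la v\ra+\la\sigma\ra\big),\\
\Ou=\sum_{|\beta|\le3}\|\partial^\beta_{t,x}(c,u)\|_{L^2(\Omega_\delta)} .
\end{gather*}
The total energy is
\[
\E=\E_\delta=\I+\Ou+\sum_j\sum_{k=1}^4|R_j^{(k)}| .
\]

Initial data consist of $c\ge0$, a curl-free $u$, distinct points $R_j$, and velocities $\dot R_j$. The equations determine the time derivatives at $t=0$ formally, one order after another. Near a nucleus these are computed in its frame, also under the integral signs in $\Phi$ and $F_j$. We call the data \textbf{admissible} if the resulting $\E_\delta(0)$ is finite for all small $\delta$. By Lemmas \ref{coulomb} and \ref{force} below, finiteness at one order gives a meaning to the integrals needed at the next.

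\begin{theorem}\label{thm}
For all admissible data there are $T>0$ and a unique solution of \eqref{TF}--\eqref{Newton} on $[0,T]$ such that
\[
\sup_{0\le t\le T}\E_\delta(t)<\infty\qquad\text{for all small }\delta .
\]
Moreover, there is $\delta_0>0$, depending only on the charges and masses, with the following property. If $\delta\le\delta_0$, the nuclei are initially $10\delta$ apart, and $\I(0)\le1$, then $T$ and the bound on $\E_\delta$ depend only on $\delta$ and $\E_\delta(0)$. The solution depends Lipschitz continuously on the data in the sense of \eqref{stab}.
\end{theorem}

The conditions on $\delta$ can always be met, since $\I(0)\to0$ as $\delta\to0$. The second result describes the flow at the nuclei and shows that admissible data are plentiful. Let
\[
\alpha=\frac{\sqrt{33}-3}4=0.686\ldots
\]

\begin{theorem}\label{thm2}
(1) For each solution in Theorem \ref{thm} there are $\Gamma_j\in C^2([0,T];\R^3)$ such that, with $y=x-R_j(t)$ and uniformly in $t$,
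\[
u(t,x)=\dot R_j(t)+\nabla\big(|y|^\alpha\,\Gamma_j(t)\cdot y\big)+O(|y|^{3/4}).
\]

(2) Let $(c^*,u^*)\in H^3(\R^3)$ with $c^*\ge0$ and $\curl u^*=0$. Prescribe distinct positions and arbitrary velocities of the nuclei, and let $\eta>0$. Then there are admissible data equal to $(c^*,u^*)$ on $\Omega_\eta$. They can be chosen so that $u(0)$ is $C^3$ near the nuclei while $\Gamma_j(t)\ne0$ for all $j$ and all small $t>0$. In particular, $u(t)$ is then not Lipschitz.
\end{theorem}

\begin{remark}
The solutions have finite mass and finite physical energy, and $\rho=(Z/r)^{3/2}(1+O(r^{3/4}))$. The mass flux through $\partial B_r$ is $O(r^{1/2})$. Hence no electrons are absorbed, and \eqref{TF} holds in distributions on all of $\R^3$. The total number of electrons is not restricted.
\end{remark}

\begin{remark}
Admissibility contains compatibility conditions at the nuclei, as is usual for hyperbolic boundary problems. They are necessary for a solution in our class, and the flow preserves them. Away from the nuclei we require $c\in H^3$. This allows the decay $c\sim|x|^{-2}$ of neutral ground states \cite{LS}. It excludes the ground states of positive ions, which have a physical vacuum boundary. We do not treat that boundary, nor the long time behavior.
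\end{remark}

The proof combines time derivative estimates with elliptic estimates, a scheme familiar from \cite{Sch,CSh}. As in \cite{JM}, the energy is defined through the nonlinear equations, and Hardy's inequality takes the place of a boundary condition on the singular set. Three points are specific to our problem. First, since $\nabla u$ is unbounded, we keep the Hamiltonian form of the equations and integrate commutators by parts in time, so that no spatial derivative of $u$ enters the top order estimate near a nucleus. Second, the acceleration of a nucleus costs a derivative, which we recover from the momentum balance of the surrounding gas. Third, we approximate by smeared nuclei and preserve the compatibility conditions with a forcing that is quadratic in time, and therefore invisible at top order.

Section \ref{s3} contains the weighted estimates. The a priori bound is proved in Section \ref{s4} and the approximate solutions are built in Section \ref{s5}. Theorems \ref{thm} and \ref{thm2} are proved in Sections \ref{s6} and \ref{s7}.

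\section{Preliminaries}\label{s3}

Constants in $\lesssim$ and $\simeq$ depend only on the charges and masses. Constants $C_A$ may also depend on $\delta$ and on a bound $A$ for $\E$. None depends on $\eps$. Fix a smooth radial $0\le\chi_1\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Put $\chi_\lambda=\chi_1(\cdot/\lambda)$, $\chi=\chi_\delta$, and $\An=\{\delta<r<2\delta\}$.

For $\eps>0$ we replace $|x-R_j|$ by the corresponding $s$ in $\Phi$ and in the integral in $F_j$. To each nucleus we attach functions $f(t,y)$, $g(t,y)$, $a(t)$ that are polynomials in $t$ of degree at most two. The coefficients of $f$ and $g$ are smooth and supported in $B_{\delta/4}$. With $n=Z^{3/2}s^{-5/2}f$, the regularized system is
\begin{equation}\label{reg}
\begin{gathered}
\partial_t\rho+\dv(\rho u)=\sum_jn,\qquad
\partial_tu+\nabla\big(\tfrac12|u|^2+c^2-\Phi\big)=\sum_j\nabla g,\qquad\curl u=0,\\
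\ddot R=\kappa\Big(F-\int(nv+\rho\nabla g)\,dy\Big)+a .
\end{gathered}
\end{equation}
When $\eps=0$ we take $f=g=a=0$. In the frame of a nucleus,
\begin{equation}\label{inner}
Dv+D(s^{3/4}\sigma v)+s^{7/4}\sigma_1=f,\qquad v_1+\nabla b=\nabla(W+g)-\ddot R .
\end{equation}

\subsection{Basic properties of the norms and of $D$}

\begin{lemma}\label{prod}
For $m\le2$ and fixed $\theta\ge0$,
\begin{gather*}
\|\phi\|_{L^\infty}\lesssim\|\phi\|_2,\quad\|\phi\psi\|_0\lesssim\|\phi\|_1\|\psi\|_1,\quad\|\phi\psi\|_m\lesssim\|\phi\|_2\|\psi\|_m,\quad\|s^\theta\phi\|_m\lesssim\delta^\theta\|\phi\|_m,\\
\la\phi\psi\ra\lesssim\la\phi\ra\la\psi\ra,\qquad[\phi\psi]\lesssim\la\phi\ra[\psi]+[\phi]\la\psi\ra,\qquad[D\phi]'\lesssim[\phi].
\end{gather*}
Let $q=c^2-Z/s$. If $\delta^{3/4}\la\sigma\ra$ or $\delta^{3/4}\la s^{1/4}q\ra$ is small enough, then $[\sigma]\simeq[s^{1/4}q]$.
\end{lemma}

\begin{proof}
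Split $B_{2\delta}$ into dyadic annuli and a central ball of radius comparable to $\eps$. On each piece $s$ is comparable to the diameter. Rescale to unit size, apply the Sobolev inequalities, and sum. This gives the first line, and Leibniz's rule gives the second. Finally,
\[
s^{1/4}q=Zs^{-3/4}\big((1+s^{3/4}\sigma)^{2/3}-1\big)=\tfrac23Z\sigma+\cdots,
\]
and $[s^{3(l-1)/4}\sigma^l]\le C^l(\delta^{3/4}\la\sigma\ra)^{l-1}[\sigma]$. The inverse series is treated in the same way.
\end{proof}

In particular, if $\delta^{1/2}\Lo$ is small, then
\begin{equation}\label{small}
|s^{3/4}\sigma|\le\tfrac12,\qquad|v|\le\tfrac14(Z/s)^{1/2}\qquad\text{on }B_{2\delta}.
\end{equation}
This set of states $(\rho,v)$ is convex, and $|v|\le c/2$ on it.

The next lemma is the main elliptic estimate.

\begin{lemma}\label{hardy}
Let $\eps>0$, $m\in\{0,1\}$, and let $v,b$ be smooth with $\curl v=0$. Then
\begin{align*}
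\|v\|_{m+1}&\lesssim\|Dv\|_m+C_\delta\|v\|_{H^{m+1}(\An)},\\
\|s^{1/4}b\|_{m+1}&\lesssim\|s^{5/4}\nabla b\|_m+C_\delta\|b\|_{H^{m+1}(\An)} .
\end{align*}
\end{lemma}

\begin{proof}
Write $v=\nabla\psi$ with $\psi$ of mean zero on $\An$. Multiplying $\psi$ and $b$ by $\chi$ produces errors only on $\An$. So we may assume compact support and prove the estimates without the last terms.

The operator $D\nabla$ commutes with spherical averaging, and the splitting of $\psi$ into its spherical average and the remainder is orthogonal for $\|\nabla\psi\|_0$ and $\|D\nabla\psi\|_0$. If $\psi$ is radial, put $Y=r^2s^{-3/2}\psi'$. Then $Dv=s^{5/2}r^{-2}Y'$, and Hardy's inequality gives
\[
\|v\|_0^2=4\pi\int_0^\infty\frac{Y^2}{r^2}\,dr\le16\pi\int_0^\infty(Y')^2dr\le4\|Dv\|_0^2 .
\]
If $\psi$ has mean zero on every sphere, Poincar\'e's inequality on $\mathbb S^2$ gives $\|\psi/s\|_0^2\le\frac12\|v\|_0^2$. Since $\Delta s^{-3}=15r^2s^{-7}-9s^{-5}\le6s^{-5}$,
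\[
-\int s^{-4}\psi\,Dv\,dy=\|v\|_0^2-\frac14\int\psi^2\Delta s^{-3}\,dy\ge\|v\|_0^2-\frac32\|\psi/s\|_0^2\ge\frac14\|v\|_0^2 .
\]
In both cases $\|v\|_0\le3\|Dv\|_0$. Interior div--curl estimates on the balls of center $y$ and radius $s(y)/4$ give
\[
\|v\|_{m+1}\lesssim\|s\dv v\|_m+\|v\|_0\lesssim\|Dv\|_m+\|v\|_m,
\]
and the first estimate follows by induction on $m$.

For the second, $\dv(s^{-5/2}y)\ge\frac12s^{-5/2}$. Integrating against $b^2$ gives $\|s^{1/4}b\|_0\le4\|s^{5/4}\nabla b\|_0$. The derivative terms are already on the right side.
\end{proof}

\subsection{The Coulomb field and the force on a nucleus}

For each nucleus let $J=\rho v$ and
\begin{gather*}
\mu=\int\chi\rho\,dy,\qquad\nu=1+\kappa\mu,\qquad P=\int\chi J\,dy,\\
G=Z\!\int\!(1-\chi)\rho\frac y{s^3}\,dy+\!\int\!\chi\rho\nabla W\,dy+\!\int\!(\rho v\otimes v+p\,\mathrm{Id})\nabla\chi\,dy+\sum_{i\ne j}Z_iZ_j\frac{R_j-R_i}{|R_j-R_i|^3}.
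\end{gather*}

\begin{lemma}\label{coulomb}
Suppose $\E\le A$. Then for $|\beta|\le3$, $k\le3$ and $\eta>0$,
\[
\|\partial_{t,x}^\beta\nabla\Phi\|_{L^2(\Omega_\eta)}\le C_{A,\eta},\qquad\|s^{3/4}\nabla W_k\|_1\le C_A,\qquad|\mu^{(k)}|+|P^{(k)}|+|G^{(k)}|\le C_A .
\]
A bound involving $k$ time derivatives uses only $k$ time derivatives of $(c,u)$.
\end{lemma}

\begin{proof}
We use the Hardy--Littlewood--Sobolev and Stein--Weiss \cite{SW} inequalities in the form
\begin{equation}\label{HLS}
\|\nabla(\varrho*|y|^{-1})\|_{L^2}\lesssim\|\varrho\|_{L^{6/5}},\qquad
\|r^{-3/4}\nabla(\varrho*|y|^{-1})\|_{L^2}\lesssim\|r^{1/4}\varrho\|_{L^2}.
\end{equation}
Decompose
\begin{equation}\label{dec}
\rho(t,x)=\rho^0(t,x)+\sum_j\rho^j(t,x-R_j(t)),
\end{equation}
where $\rho^j=\chi\rho$ in the frame of the $j$-th nucleus. Let $U^0,U^j$ be the Newtonian potentials of these pieces. By \eqref{vars} and Lemma \ref{prod},
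\begin{equation}\label{rhok}
\|s^{1/4}\rho_k\|_{L^2(B_{2\delta})}+\|s^{3/4}J_k\|_{L^2(B_{2\delta})}\le C_A,\qquad k\le3 .
\end{equation}
So $\rho^j_k$ is bounded in $L^1\cap L^{3/2}$. Since $\rho=c^3$, the derivatives $\partial^\beta\rho^0$ are bounded in $L^1\cap L^2$. By \eqref{HLS}, $\partial^\beta\nabla U^0$ and $\nabla U^j_k$ are bounded in $L^2(\R^3)$. For $k\le2$, $\rho^j_k$ is bounded in $H^{2-k}$ away from $y=0$. Interior regularity therefore bounds $\nabla U^j_k$ in $H^{3-k}(r>\eta)$. The nuclear potentials are smooth on $\Omega_\eta$, and the chain rule gives the first estimate.

Next, $W$ is the sum of $-U^j$, the potentials of the other nuclei, and $-U^0-\sum_{i\ne j}U^i$. The potentials of the other nuclei are smooth on $B_{2\delta}$. The last term and its first three time derivatives are harmonic in $B_\delta$, with gradients bounded in $H^1(B_{2\delta})$. These gradients are thus also bounded in $C^1(B_{\delta/2})$, which suffices because $s^{-3/2}$ is integrable. For $U^j$, we use \eqref{HLS}, \eqref{rhok} and $s\ge r$ to bound $\|s^{-3/4}\nabla U^j_k\|_{L^2}$. Interior estimates on balls of radius $s/4$ then give
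\[
\|s^{1/4}\nabla^2U^j_k\|_{L^2}\lesssim\|s^{1/4}\rho^j_k\|_{L^2}+\|s^{-3/4}\nabla U^j_k\|_{L^2}.
\]
This proves the second estimate.

The bounds for $\mu$, $P$ and the second term of $G$ follow from \eqref{rhok} and the Cauchy--Schwarz inequality. The first term of $G$ has a smooth kernel with bounded derivatives, and we insert \eqref{dec}. The third term is an integral over $\An$ and is controlled by the energy.
\end{proof}

\begin{lemma}\label{force}
If $\E<\infty$ and the fluid equations in \eqref{reg} hold, then the equation for $R$ is equivalent to
\begin{equation}\label{mom}
\nu\ddot R+\kappa\dot P=\kappa G+a .
\end{equation}
For $\eps=0$, the principal value in \eqref{Newton} exists, and the equivalence also holds for the first two formal time derivatives.
\end{lemma}

\begin{proof}
The fluid equations give
\[
J_1+\dv(\rho v\otimes v+p\,\mathrm{Id})=-Z\rho\,y/s^3+\rho\nabla W-\rho\ddot R+nv+\rho\nabla g .
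\]
For $\eps>0$, integration against $\chi$ yields
\[
F-\int(nv+\rho\nabla g)\,dy=G-\dot P-\mu\ddot R,
\]
which proves the claim.

For $\eps=0$, integrate against $\chi-\chi_\lambda$ and let $\lambda\to0$. The radial leading terms of $\rho$ and $p$ contribute nothing to the force integral or to the flux near $0$. The remainder of $\rho$ is $Z^{3/2}r^{-3/4}\sigma$, and $\int r^{-11/4}|\sigma_k|\,dy\lesssim\|\sigma_k\|_0$. The remainder of the flux has the form $r^{-7/4}\Theta$ with $\|\Theta_k\|_0<\infty$ for $k\le2$. Its integral against $\nabla\chi_\lambda$ is $O(\lambda^{1/4})$.
\end{proof}

\subsection{Interior regularity}

The inner energy does not contain $\nabla^3(c,v)$. We recover it away from the singularity.

\begin{lemma}\label{int}
Let a solution of \eqref{reg} satisfy \eqref{small} and $\E\le A$. Let $\omega'\Subset\omega\subset B_{2\delta}\cap\{s>\eta\}$ be open. Then $\|(c,v)\|_{H^3(\omega')}$ is bounded in terms of $A$, $\delta$, $\eta$, $\omega$, $\omega'$ and $\|(f,\nabla g)\|_{H^2(\omega)}$.
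\end{lemma}

\begin{proof}
Put $h=c^2$ and $Y=\nabla(\Phi+g)-\ddot R-v_1$. Then $h$, $h_1$, $v$, $Y$ are bounded in $H^2_{\rm loc}(\omega)$. The equations give
\[
\nabla h=Y-v\cdot\nabla v,\qquad\big(\tfrac23h\,\mathrm{Id}-v\otimes v\big):\nabla v=\frac{2n}{3c}-h_1-v\cdot Y .
\]
Since $|v|\le c/2$, the second is a uniformly elliptic equation for the potential of $v$. Its coefficients and right side lie in $H^2\subset C^{1/2}\cap W^{1,6}$. Schauder theory gives $v\in C^{1,1/2}$ locally \cite[Theorem 9.19]{GT}. Differentiating once and using $L^6$ estimates gives $v\in W^{2,6}$. Differentiating again gives $v\in H^3$. The first equation then gives $h\in H^3$.
\end{proof}

\section{A priori energy estimates}\label{s4}

The size of the forcing is measured by
\[
\mathcal F=\sum_j\sum_{k\le2}\big(\|f_k(0)\|_1+\|s^{5/4}\nabla g_k(0)\|_1+|a^{(k)}(0)|\big).
\]

\begin{proposition}\label{apriori}
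For every $M\ge1$ there is $\delta_1>0$ with the following property. Given $\delta\le\delta_1$ and $M'\ge1$, there are $T,A>0$, independent of $\eps\in(0,\delta]$, such that every smooth solution of \eqref{reg} with nuclei initially $10\delta$ apart and
\[
\Lo(0)\le M,\qquad\E(0)+\mathcal F\le M'
\]
satisfies $\E\le A$ and \eqref{small} for as long as it exists in $[0,T]$.
\end{proposition}

We assume $\E\le2A$ and improve this bound. Write $C_*$ for constants that depend on $M,M',\delta$ but not on $A$. We take $T\le1$ so small that $TC_A\le1$ for the finitely many constants $C_A$ below. Then a quantity that is initially at most $C_*$, and whose derivative is at most $C_A$, remains at most $C_*$.

In particular, the nuclei stay $8\delta$ apart. Since $|d\Lo/dt|\le\I$, we have $\Lo\le M+1$, so \eqref{small} holds if $\delta_1$ is small. Using Lemma \ref{coulomb}, we also get
\begin{equation}\label{low}
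|\dot R|+|\ddot R|+|R^{(3)}|+[s^{5/4}\nabla W]'\le C_* .
\end{equation}

\subsection{The outer energy}

Let $\vartheta=1-\sum_j\chi_{\delta/2}(x-R_j)$. The forcing vanishes on $\Omega_{\delta/4}$. By Lemma \ref{int}, all space-time derivatives of $(c,u)$ of order at most three are bounded by $C_A$ in $L^2(\Omega_{\delta/2})$, and by $C_*$ at $t=0$.

Apply $\partial^\beta$, $|\beta|\le3$, to \eqref{Makino} and integrate against $\vartheta\,\partial^\beta(c,u)$. Each commutator term is a product of two derivatives whose orders add up to at most four. It is estimated in $L^\infty\times L^2$ or in $L^4\times L^4$. The right side is handled by Lemma \ref{coulomb}. Hence
\[
\frac d{dt}\int\vartheta\big(6|\partial^\beta c|^2+|\partial^\beta u|^2\big)dx\le C_A,\qquad\text{so}\qquad\Ou\le C_* .
\]

\subsection{The third time derivative at a nucleus}

Let $w=(\rho,v)$ and $H(w)=\frac12\rho|v|^2+\frac35\rho^{5/3}$. Then $z=H'(w)=(Z/s+b,J)$. For $\xi=(\xi^\rho,\xi^v)$ put
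\[
|\xi|_\bullet=s^{3/2}|\xi^\rho|+s^{1/2}|\xi^v|,\qquad\|\xi\|_\Hi^2=\int_{B_{2\delta}}s^{-5/2}|\xi|_\bullet^2\,dy,
\]
and let $\Hi'$ be the dual space. We have
\[
H''[\xi,\xi]=\tfrac23\rho^{-1/3}(\xi^\rho)^2+2\xi^\rho\,v\cdot\xi^v+\rho|\xi^v|^2 .
\]
By \eqref{small} and homogeneity, for $2\le l\le5$,
\begin{equation}\label{H}
H''[\xi,\xi]\gtrsim s^{-5/2}|\xi|_\bullet^2,\qquad|H^{(l)}[\xi^1,\dots,\xi^l]|\lesssim s^{-5/2}\prod_i|\xi^i|_\bullet .
\end{equation}
Let $e_k=|w_k|_\bullet\simeq s^{3/4}|\sigma_k|+s^{1/2}|v_k|$. Then $\|w_3\|_\Hi\simeq\|s\sigma_3\|_0+\|s^{3/4}v_3\|_0$, and Lemma \ref{prod} gives $\|e_1\|_{L^\infty}+\|e_2^2\|_0\le C_A$.

By the chain rule,
\[
z_3=(b_3,J_3)=H''w_3+Q,\qquad Q=3H'''[w_1,w_2,\cdot]+H^{(4)}[w_1,w_1,w_1,\cdot].
\]
From \eqref{H},
\[
\|\partial_tQ\|_{\Hi'}\lesssim\|s^{1/4}(e_1e_3+e_2^2+e_1^2e_2+e_1^4)\|_0\le C_A .
\]
Likewise $\|Q(0)\|_{\Hi'}\le C_*$, and therefore $\|Q\|_{\Hi'}\le C_*$. The identity
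\[
z_3\cdot w_4=\partial_t\big(\tfrac12H''[w_3,w_3]+Q\cdot w_3\big)-\tfrac12H'''[w_1,w_3,w_3]-\partial_tQ\cdot w_3
\]
now shows that
\[
\frac d{dt}\int\chi\big(\tfrac12H''[w_3,w_3]+Q\cdot w_3\big)dy=\int\chi\,z_3\cdot w_4\,dy+O(C_A).
\]

Three time derivatives annihilate the forcing. Thus $\rho_4=-\dv J_3$ and $v_4=-\nabla b_3+\nabla W_3-R^{(5)}$, so
\[
\int\chi\,z_3\cdot w_4\,dy=\int b_3J_3\cdot\nabla\chi\,dy+\int\chi J_3\cdot\nabla W_3\,dy-P^{(3)}\cdot R^{(5)} .
\]
The first two terms are $O(C_A)$ by \eqref{rhok} and Lemma \ref{coulomb}. The last contains one derivative too many. To treat it, differentiate \eqref{mom} twice:
\begin{equation}\label{R4}
\nu R^{(4)}+\kappa P^{(3)}=S,\qquad S=\kappa\ddot G+\ddot a-2\dot\nu R^{(3)}-\ddot\nu\ddot R .
\end{equation}
Here $|\dot S|\le C_A$ by Lemma \ref{coulomb}, so $|S|\le C_*$. One more differentiation gives $\nu R^{(5)}=-\kappa P^{(4)}+O(C_A)$. Hence
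\[
-P^{(3)}\cdot R^{(5)}=\frac d{dt}\frac{\kappa|P^{(3)}|^2}{2\nu}+O(C_A).
\]
We conclude that
\[
\int\chi\big(\tfrac12H''[w_3,w_3]+Q\cdot w_3\big)dy-\frac{\kappa|P^{(3)}|^2}{2\nu}\le C_* .
\]

Let $X=\|\chi^{1/2}w_3\|_\Hi$. Since $\int\chi s^{-3/2}dy\lesssim\delta^{3/2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{P3}
|P^{(3)}|\lesssim\delta^{3/4}\big(X+\|Q\|_{\Hi'}\big).
\end{equation}
For small $\delta_1$ the negative term is therefore absorbed, and $X\le C_*$. Then $|R^{(4)}|\le C_*$ by \eqref{R4}. On $\An$, the functions $v_3,\sigma_3$ are controlled by $\Ou$ and the derivatives of $R$. Thus
\begin{equation}\label{top}
\|s^{3/4}v_3\|_0+\|s\sigma_3\|_0+|R^{(4)}|\le C_* .
\end{equation}

\subsection{The remaining inner terms}

Apply Lemma \ref{hardy} with $m=1$ to $v,v_1,b,b_1$, and with $m=0$ to $v_2,b_2$. The terms on $\An$ are at most $C_*$. By \eqref{inner} and Lemma \ref{prod},
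\[
[v]\lesssim[s^{3/4}\sigma v]+[s^{7/4}\sigma_1]'+[f]'+C_*\lesssim\delta^{3/4}(1+\Lo)\I+C_* .
\]
Using also \eqref{low} and \eqref{top},
\begin{align*}
[\sigma]&\lesssim[s^{1/4}b]+[s^{1/4}|v|^2]\lesssim[s^{5/4}v_1]'+\delta^{1/4}\Lo\I+C_*\\
&\lesssim\delta^{1/4}(1+\Lo)\I+C_* .
\end{align*}
Together with \eqref{top}, this gives $\I\lesssim\delta^{1/4}(M+2)\I+C_*$. So $\I\le C_*$ if $\delta_1$ is small in terms of $M$. We have shown that $\E\le C_*$. Taking $A$ to be this constant, and then choosing $T$, closes the continuity argument and proves Proposition \ref{apriori}.\qed

\section{Approximate scheme}\label{s5}

Fix admissible data and a small $\delta$ with $\I(0)\le1$ and the nuclei $10\delta$ apart. Put $A_0=\E_\delta(0)$. In the next two subsections all functions are evaluated at $t=0$, and limits are taken as $\eps\to0$.

\subsection{Truncation at the nuclei}

Let $v_k,\sigma_k,b_k$ be the formal derivatives of the given data, and write $v_k=\nabla\varphi_k$. Define
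\[
\Pi\psi=\bar\psi+(1-\chi_\eps)(\psi-\bar\psi),
\]
where $\bar\psi$ is the mean of $\psi$ over $\{\eps<r<2\eps\}$. Since $s\simeq r$ for $r\ge\eps$, Poincar\'e's inequality on this annulus gives
\begin{equation}\label{Pi}
\|s^\theta\nabla\Pi\psi\|_m\lesssim\|r^\theta\nabla\psi\|_m,\qquad\|s^{1/4}\Pi\psi\|_m\lesssim\|r^{1/4}\psi\|_m
\end{equation}
for $m\le2$ and $\theta\in\{0,\frac34\}$. The norms on the right are those with $\eps=0$.

For $k\le2$, let $\tilde\varphi_k,\tilde b_k$ be mollifications of $\Pi\varphi_k,\Pi b_k$. For fixed $\eps$ the weights are smooth and positive, so we can take the mollification scale small enough to preserve the bounds of this subsection. Put $\tilde v_k=\nabla\tilde\varphi_k$, and define $\tilde\sigma_k$ from $\tilde b,\tilde v$ by \eqref{vars} and the chain rule. By Lemma \ref{prod} and \eqref{Pi},
\begin{equation}\label{tilde}
[\tilde v]+[s^{1/4}\tilde b]+[\tilde\sigma]\lesssim1 .
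\end{equation}
Moreover $(\tilde v_k,\tilde\sigma_k)\to(v_k,\sigma_k)$ in $H^{3-k}$ away from $y=0$.

We need two sharper bounds for $k=2$. First, $\nabla b_2=\nabla W_2-R^{(4)}-v_3$. By \eqref{Pi} and Lemma \ref{coulomb},
\begin{equation}\label{b2}
\|s^{3/4}\nabla\tilde b_2\|_0\le C_{A_0}.
\end{equation}
Second, let $D^0$ denote $D$ with $\eps=0$. Equation \eqref{inner0} gives $\|r^{-3/4}D^0v_2\|_0\lesssim1$, and direct computation gives
\[
D\nabla\Pi\varphi_2=(1-\chi_\eps)\frac srD^0v_2+(1-\chi_\eps)\frac{3\eps^2\,y\cdot v_2}{2sr^2}-s\nabla\chi_\eps\cdot v_2-D\big((\varphi_2-\bar\varphi_2)\nabla\chi_\eps\big).
\]
The last three terms contain no derivative of $v_2$. Their $\|\cdot\|_1$ norm is $\lesssim1$, and they tend to zero away from $y=0$. Calling their mollified sum $\tilde f$, we obtain
\begin{equation}\label{split}
\|\tilde f\|_1+\|s^{-3/4}(D\tilde v_2-\tilde f)\|_0\lesssim1,\qquad\tilde f\to0\ \text{ in $L^2$ away from }y=0 .
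\end{equation}

\subsection{Choice of the data and the forcing}

Keep the given $R_j,\dot R_j$. On each $B_{\delta/4}$ take the initial values of $(v,\sigma)$ to be $(\tilde v_0,\tilde\sigma_0)$. Join these to mollifications of the given data by a cutoff in $\{\delta/4<r<\delta/2\}$, applied to $c$ and to the potential of $u$. The resulting data $(c^\eps,u^\eps)$ lie in $H^\infty(\R^3)$, satisfy $c^\eps\ge0$ and $\curl u^\eps=0$, and converge to $(c,u)$ in every $H^3(\Omega_\eta)$.

Let $\zeta=\chi_{\delta/8}$. We choose the coefficients of the forcing for $k=0,1,2$ in turn. Suppose the time derivatives of $(c^\eps,u^\eps)$ up to order $k$ have been determined. Assign to $R^{(k+2)}$ the value it has for the given data. Let $\sigma^\circ_{k+1},v^\circ_{k+1}$ be the values that \eqref{inner} then gives with $f_k=g_k=0$. For $k=0,1$ set
\[
f_k=\zeta s^{7/4}(\tilde\sigma_{k+1}-\sigma^\circ_{k+1}),\qquad g_k=\zeta\psi^k,\qquad\nabla\psi^k=\tilde v_{k+1}-v^\circ_{k+1},
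\]
where $\psi^k$ has mean zero on $\{\delta/8<r<\delta/4\}$. For $k=2$ set $f_2=\zeta\tilde f$ and $g_2=0$. In each case, define $a^{(k)}(0)$ so that the $k$-th derivative of \eqref{mom} holds. By construction,
\begin{equation}\label{match}
(v^\eps_k,\sigma^\eps_k)=(\tilde v_k,\tilde\sigma_k)\qquad\text{on }B_{\delta/8},\quad k\le2 .
\end{equation}

\begin{lemma}\label{data}
For $k\le3$, $\partial_t^k(c^\eps,u^\eps)$ converges in every $H^{3-k}(\Omega_\eta)$ to the formal derivative of the given data. The coefficients of $f,\nabla g$ tend to zero in $L^2$ away from $y=0$, and $a\to0$. For small $\eps$,
\[
\Lo^\eps(0)\le M,\qquad\E^\eps(0)+\mathcal F\le M',
\]
where $M$ depends only on the charges and masses, and $M'$ depends in addition only on $\delta$ and $A_0$.
\end{lemma}

\begin{proof}
Suppose the convergence holds up to order $k\le2$. By \eqref{match} and \eqref{tilde}, the inner pieces of \eqref{dec} have their first $k$ time derivatives bounded in $L^{3/2}$. These converge away from $y=0$, and hence in $L^{6/5}$. The derivatives of the outer piece converge in $L^1\cap L^2$. By \eqref{HLS} and interior regularity, $\partial_t^k\nabla\Phi^\eps$ converges in $H^{2-k}(\Omega_\eta)$.

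The unforced derivatives of order $k+1$ therefore converge in $H^{2-k}(\Omega_\eta)$. For $k\le1$, $\tilde v_{k+1}$ and $\tilde\sigma_{k+1}$ have the same limits. Using \eqref{split} for $k=2$, we find $f_k,\nabla g_k\to0$ in $H^{2-k}$ away from $y=0$. This gives the convergence at order $k+1$.

It remains to estimate the norms on $B_{\delta/8}$. There \eqref{tilde} bounds $[v^\eps]+[\sigma^\eps]$, which gives the bound on $\Lo^\eps$. For $k\le1$, reading \eqref{inner} as formulas for $f_k$ and $\nabla g_k$ bounds $\|f_k\|_1+\|s^{5/4}\nabla g_k\|_1$. The bound on $f_2$ is in \eqref{split}. At top order,
\[
s^{7/4}\sigma_3^\eps=-(D\tilde v_2-\tilde f)-D(s^{3/4}\tilde\sigma\tilde v)_2,\qquad v_3^\eps=\nabla W^\eps_2-R^{(4)}-\nabla\tilde b_2 .
\]
So \eqref{tilde}, \eqref{b2}, \eqref{split} and Lemma \ref{coulomb} bound $\|s\sigma^\eps_3\|_0+\|s^{3/4}v^\eps_3\|_0$.

Finally, by \eqref{rhok} and Lemma \ref{coulomb}, the contribution of $B_\eta$ to $\mu^{(k)},P^{(k)},G^{(k)}$, $k\le3$, is $O((\eta+\eps)^{1/2})$. These quantities therefore converge. The given data satisfy \eqref{mom} and its first two formal derivatives with $a=0$, by Lemma \ref{force}. Hence $a\to0$.
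\end{proof}

\subsection{Solution of the regularized system}

For fixed $\eps>0$, \eqref{reg} is the symmetric system \eqref{Makino} with source terms, coupled to an ordinary differential equation. As long as $c$ is bounded below on the balls $B_{\delta/4}$ and the nuclei are separated, the sources satisfy tame estimates in $H^m$, $m\ge3$. They are also Lipschitz in $L^2$ on bounded sets of $H^3$. For the nonlocal term this follows from \eqref{HLS} and
\[
\|c^3-\hat c^3\|_{L^{6/5}}\lesssim\|c-\hat c\|_{L^2}\|(c,\hat c)\|_{L^6}^2 .
\]
The classical iteration \cite{Ka,Maj,Mak} thus gives a smooth solution, which continues as long as these conditions hold and the $H^3$ norm and the nuclear velocities stay bounded. The conditions $c\ge0$ and $\curl u=0$ propagate.

Take $\delta_0\le\delta_1(M)$, with $M$ from Lemma \ref{data}. Proposition \ref{apriori} gives $\E^\eps\le A$ and \eqref{small}. Lemma \ref{int}, applied with $\omega=B_{2\delta}$ and $\eta=\eps/2$, then gives an $H^3(\R^3)$ bound that depends on $\eps$. So the solutions exist on the common interval $[0,T]$ and satisfy $\E^\eps\le A$ there.

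\section{Proof of Theorem \ref{thm}}\label{s6}

\subsection{Existence}

Along a subsequence, $R^\eps_j\to R_j$ in $C^3([0,T])$. Away from the nuclei, $(c^\eps,u^\eps)$ is locally bounded in $W^{1,\infty}_tH^2$, in the moving frames near the nuclei and in the fixed frame elsewhere. So it converges locally in $C_tH^1$ and locally uniformly to some $(c,u)$.

Near the nuclei $\rho^\eps\lesssim r^{-3/2}$, and the total mass is uniformly bounded. Hence $\nabla\Phi^\eps\to\nabla\Phi$ locally away from the nuclei. As in Lemma \ref{data}, $\mu^\eps,P^\eps,G^\eps$ converge boundedly. The forcing tends to zero away from the nuclei. Therefore the limit solves \eqref{TF} and \eqref{mom} with $a=0$. By Lemma \ref{force} it solves \eqref{Newton}. Its derivatives of order at most two in time take the formal values at $t=0$, since the approximate ones converge there and are uniformly Lipschitz in $t$ with values in $L^2_{\rm loc}$.

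Weak lower semicontinuity gives $\E_\delta\le A$ for almost every $t$. The derivatives of order at most two in time are weakly continuous in the spaces in which they are bounded. The third time derivatives and $R^{(4)}$ are expressed through them by the equations, and so are weakly continuous as well. Thus the bound holds for every $t$. Lemma \ref{int} shows that $\E_{\delta'}$ is bounded for every $\delta'<\delta$. In particular, the state at each time is again admissible.

\subsection{Uniqueness and stability}

We use a relative energy, in the spirit of \cite{Da}. Consider two solutions with $\E_\delta\le A$, the second marked by a hat. Take $\delta\le\delta_0$ so that both satisfy \eqref{small}. Write $\phi^\sharp=\phi-\hat\phi$, where inner quantities are compared at equal $y$, and $c,u,\Phi$ at equal $x$. Define
\[
\Di^2=\|(c^\sharp,u^\sharp)\|^2_{L^2(\Omega_\delta)}+\sum_j\big(\|w^\sharp\|_\Hi^2+|R^\sharp|^2+|\dot R^\sharp|^2\big).
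\]
We claim that, as long as $|R_j^\sharp|\le\delta/8$ for all $j$,
\begin{equation}\label{stab}
\Di(t)\le C_{A,T}\,\Di(0).
\end{equation}
This gives uniqueness by continuation in time.

Both solutions are Lipschitz outside their balls $B_{\delta/4}$. So on $\{\delta/2<r<2\delta\}$ the two ways of comparing them differ by $O(|R^\sharp|+|\dot R^\sharp|)$. In \eqref{dec} we have
\[
\|r^{1/4}(\rho^j)^\sharp\|_{L^2}+\|(\rho^0)^\sharp\|_{L^1\cap L^2}\le C_A\Di .
\]
Repeat the proof of Lemma \ref{coulomb} with $k=0$ for these differences. A shift of a nucleus costs one derivative of its field away from its own singularity, and that derivative is bounded. We obtain
\begin{equation}\label{diff}
\|\nabla\Phi^\sharp\|_{L^2(\Omega_{\delta/2})}+\|r^{3/4}\nabla W^\sharp\|_0+|\mu^\sharp|+|P^\sharp|+|G^\sharp|\le C_A\Di .
\end{equation}
Subtracting the two versions of \eqref{mom} gives
\begin{equation}\label{diffR}
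\nu\ddot R^\sharp+\kappa\dot P^\sharp=O(\Di).
\end{equation}
Thus $V=\nu\dot R^\sharp+\kappa P^\sharp$ satisfies $\dot V=O(\Di)$.

Near a nucleus, $z^\sharp=\bar Hw^\sharp$ with $\bar H=\int_0^1H''(\hat w+\tau w^\sharp)\,d\tau$. By \eqref{H} and the bound on $e_1$, the form $\bar H$ is coercive and $|\partial_t\bar H[\xi,\xi]|\le C_A\bar H[\xi,\xi]$. Therefore
\begin{align*}
\frac d{dt}\int\chi\,z^\sharp\cdot w^\sharp dy&=2\int b^\sharp J^\sharp\cdot\nabla\chi\,dy+2\int\chi J^\sharp\cdot\nabla W^\sharp dy-2P^\sharp\cdot\ddot R^\sharp+O(\Di^2)\\
&=\frac d{dt}\frac{\kappa|P^\sharp|^2}\nu+O(\Di^2),
\end{align*}
by \eqref{diff} and \eqref{diffR}. The integration by parts leaves no term at $y=0$, because $b^\sharp J^\sharp=O(r^{-7/4})$.

Now put
\[
E=\int\vartheta\big(6|c^\sharp|^2+|u^\sharp|^2\big)dx+\sum_j\Big(\int\chi\,z^\sharp\cdot w^\sharp dy-\frac{\kappa|P^\sharp|^2}\nu+|R^\sharp|^2+|V|^2\Big).
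\]
As in \eqref{P3}, $|P^\sharp|\lesssim\delta^{3/4}\|\chi^{1/2}w^\sharp\|_\Hi$. So for small $\delta_0$, $E$ is comparable to $\Di^2$, with constants $C_A$. The $L^2$ estimate for \eqref{Makino} and \eqref{diff} bound the derivative of the first integral by $C_A\Di^2$. Hence $\dot E\le C_AE$, and \eqref{stab} follows. This completes the proof of Theorem \ref{thm}.\qed

\section{Behavior at the nuclei}\label{s7}

In this section $\eps=0$, and we prove Theorem \ref{thm2}.

\subsection{The cusp}

Write $v=\nabla\varphi$. If $\|v\|_1<\infty$, Hardy's inequality lets us fix the constant in $\varphi$ so that $\|\varphi/r\|_2\lesssim\|v\|_1$. With $\tau=\log r$,
\[
rD\nabla\varphi=\big(\partial_\tau^2-\tfrac12\partial_\tau+\Delta_{\mathbb S^2}\big)\varphi .
\]
The homogeneous solutions are $r^\Lambda$ times spherical harmonics of degree $\ell$, where $\Lambda(\Lambda-\frac12)=\ell(\ell+1)$. The only root in $[1,\frac74]$ is $\Lambda=1+\alpha$, for $\ell=1$, and it is interior to that interval.

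We apply Kondrat'ev's theorem \cite{Ko} to $\chi\varphi$. Here it amounts to moving the Mellin contour from $\operatorname{Re}\Lambda=1$ to $\operatorname{Re}\Lambda=\frac74$. For $m=0,1$ it gives
\begin{equation}\label{Kon}
\chi\varphi=r^\alpha\,\Gamma(v)\cdot y+\psi,\qquad|\Gamma(v)|+\|r^{-7/4}\psi\|_{m+2}\le C_\delta\big(\|v\|_{m+1}+\|r^{-3/4}Dv\|_m\big),
\end{equation}
where $\Gamma$ is linear in $v$. By \eqref{inner0},
\[
[r^{-3/4}Dv]'\lesssim[\sigma v]+[r\sigma_1]'\le C_A .
\]
With $m=1$, \eqref{Kon} and Lemma \ref{prod} give $|\nabla\psi|\le C_Ar^{3/4}$, which is the expansion in (1). The functions $v,v_1,v_2$ are bounded and weakly continuous for the norm on the right side of \eqref{Kon} with $m=0$. So $\Gamma(v(t))$ is $C^2$, and its $k$-th derivative is $\Gamma(v_k)$.

\subsection{Construction of admissible data}

All changes below are made inside the balls $B_\eta$, which we may take disjoint.

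\emph{The density.} Picard iteration solves $Y''=4\pi r^{-1/2}Y^{3/2}$, $Y(0)=Z$, $Y'(0)=0$ near $r=0$. We have $Y=Z+O(r^{3/2})$, and this estimate may be differentiated. The function $h=Y/r$ satisfies $\Delta h=4\pi h^{3/2}$. Set $c=h^{1/2}$ near each nucleus and join it to $c^*$ by a cutoff. Then $\sigma=O(r^{3/4})$, and $\Psi=\Phi-h$ is harmonic near $y=0$.

For small $\lambda$, add to $\rho$ the function
\[
-\frac1{4\pi}\Delta\big(\chi_\lambda(\Psi-\Psi(0))\big).
\]
It is supported in $\{\lambda\le r\le2\lambda\}$ and has size $O(\lambda^{-1})\ll\lambda^{-3/2}$, so $\rho$ stays positive there. It changes $\Phi$ by $-\chi_\lambda(\Psi-\Psi(0))$, which does not affect the other nuclei. Now $\Phi-c^2$ is constant on $B_\lambda$. Since $\rho$ and $W$ are radial there, the field of all charges outside $B_\lambda$ vanishes in $B_\lambda$. Thus $F=0$ and $\ddot R=0$.

\emph{The velocity.} Fix a unit vector $\mathbf e$. On $B_\lambda$ take
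\[
v=\nabla\big((r^{\alpha+3}\mathbf e+\theta(r)\mathbf d)\cdot y\big),
\]
and join the potential of $u=v+\dot R$ to that of $u^*$ outside $B_\lambda$. Here $\mathbf d\in\R^3$ is to be chosen, and $\theta\in C_c^\infty(\lambda/2,\lambda)$ satisfies
\[
\int\theta\,\partial_r\rho\;r^3dr=0,\qquad\int\theta\,\partial_r\rho\,dr\ne0 .
\]
The contribution of $\mathbf d$ to $\rho_1$ is $\varrho=-\dv\big(\rho\nabla(\theta\,\mathbf d\cdot y)\big)$, a radial function times a spherical harmonic of degree one. Two integrations by parts give
\[
\int\varrho\,y\,dy=-\frac{4\pi}3\,\mathbf d\int\theta\,\partial_r\rho\;r^3dr=0,\qquad\int\varrho\,\frac y{r^3}\,dy=\frac{8\pi}3\,\mathbf d\int\theta\,\partial_r\rho\,dr .
\]
So $\varrho$ produces no field outside $B_\lambda$ and an arbitrary field at $y=0$. We choose $\mathbf d$, independently at each nucleus, so that $\nabla W_1(0)=0$. Then $\dot F=-Z\nabla W_1(0)=0$, and $R^{(3)}=0$.

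\emph{Admissibility.} Near $y=0$ the equations give
\[
v_1=-\tfrac12\nabla|v|^2,\qquad\rho_1=O(r^{\alpha+1/2}),\qquad\rho_2=O(r^{2\alpha+5/2}),
\]
and
\[
b_1=-\gamma r^\alpha\mathbf e\cdot y+O(r^{\alpha+5/2}),\qquad\gamma=\tfrac23Z\big((\alpha+4)(\alpha+\tfrac72)-2\big)>0 .
\]
These estimates may be differentiated. Since $\Delta W_1=4\pi\rho_1$ is $C^1$, we have $W_1\in C^2$ and $\nabla W_1=O(r)$. Hence
\[
v_2=\nabla W_1-\nabla b_1=\gamma\nabla(r^\alpha\mathbf e\cdot y)+O(r),\qquad\|v_2\|_1<\infty,\qquad Dv_2=O(r),
\]
where we used $D\nabla(r^\alpha\mathbf e\cdot y)=0$. Thus $[v]+[\sigma]<\infty$, and the first equation of \eqref{inner0} gives $\|r\sigma_3\|_0<\infty$. Since $\nabla b_2$ is bounded, the second equation and Lemma \ref{coulomb} give $\|r^{3/4}v_3\|_0<\infty$. The outer energy is finite by \eqref{Makino} and Lemma \ref{coulomb}. So the data are admissible.

Finally, $u(0)$ is $C^3$ near the nuclei, while $\Gamma(v)=\Gamma(v_1)=0$ and $\Gamma(v_2)=\gamma\mathbf e$ at $t=0$. Therefore $\Gamma_j(t)=\frac12\gamma t^2\mathbf e+o(t^2)\ne0$ for small $t>0$. This proves Theorem \ref{thm2}.\qed

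\begin{thebibliography}{99}
\small
\bibitem{Ba} B. Baumeier, O. \c{C}aylak, C. Mercuri, M. Peletier, G. Prokert, W. Scharpach, Existence and uniqueness of solutions to the time-dependent Kohn--Sham equations coupled with classical nuclear dynamics, arXiv:2011.10542.
\bibitem{Bl} F. Bloch, Bremsverm\"ogen von Atomen mit mehreren Elektronen, Z. Phys. 81 (1933).
\bibitem{BK} U. Brauer, L. Karp, Local existence of solutions to the Euler--Poisson system, including densities without compact support, arXiv:1511.05613.
\bibitem{CL} E. Canc\`es, C. Le Bris, On the time-dependent Hartree--Fock equations coupled with a classical nuclear dynamics, Math. Models Methods Appl. Sci. 9 (1999).
\bibitem{CHWY} G.-Q. Chen, L. He, Y. Wang, D. Yuan, Global solutions of the compressible Euler--Poisson equations with large initial data of spherical symmetry, arXiv:2101.03597.
\bibitem{CS} L. Chen, H. Siedentop, The maximal negative ion of the time-dependent Thomas--Fermi and the Vlasov atom, arXiv:1802.09362.
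\bibitem{CSh} D. Coutand, S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, Arch. Ration. Mech. Anal. 206 (2012).
\bibitem{Da} C. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979).
\bibitem{FXX} B. Fang, W. Xiang, F. Xiao, Local well-posedness of unsteady potential flows near a space corner of right angle, arXiv:2211.00936.
\bibitem{Ga} P. Gamblin, Solution r\'eguli\`ere \`a temps petit pour l'\'equation d'Euler--Poisson, Comm. Partial Differential Equations 18 (1993).
\bibitem{GT} D. Gilbarg, N. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{JM} J. Jang, N. Masmoudi, Well-posedness for compressible Euler equations with physical vacuum singularity, Comm. Pure Appl. Math. 62 (2009).
\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Ration. Mech. Anal. 58 (1975).
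\bibitem{Ko} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967).
\bibitem{LS} E. H. Lieb, B. Simon, The Thomas--Fermi theory of atoms, molecules and solids, Adv. Math. 23 (1977).
\bibitem{Maj} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{Mak} T. Makino, On a local existence theorem for the evolution equation of gaseous stars, in Patterns and Waves, North-Holland, 1986.
\bibitem{Nam} P. T. Nam, The ionization problem in quantum mechanics, arXiv:2206.15393.
\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, Comm. Math. Phys. 104 (1986).
\bibitem{Si} H. Siedentop, Mathematical elements of density functional theory, arXiv:2203.14069.
\bibitem{SW} E. M. Stein, G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, J. Math. Mech. 7 (1958).
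\end{thebibliography}

\end{document}
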